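# A short proof of the Borcea–Brändén classification of stability preservers in the Weyl algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borcea and Brändén proved that a nonzero differential operator with polynomial coefficients and symbol $F(z,w)$ preserves stable polynomials if and only if $F(z,-w)$ is stable. They proved the same for real operators and real stable polynomials. We give one short, self-contained proof of both statements, in any number of variables. Its deepest ingredient is Hurwitz's theorem on limits of zero-free functions. It uses no multiplier sequences, interlacing theory, polarization or Grace–Walsh–Szegő theorem.

## 1. Introduction

### The theorem

Let $H=\{x\in\mathbb C:\operatorname{Im}x>0\}$. A complex polynomial in $d$ variables is *stable* if it has no zero in $H^d$. It is *real stable* if it is stable and has real coefficients. We write $\mathcal S$ for the set of polynomials that are stable or identically zero. The variables will be clear from the context.

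Fix $n\ge1$ and a nonzero operator $T$ in the Weyl algebra, with symbol $F$:
$$
T=\sum_{\alpha,\beta\in\mathbb N^n}a_{\alpha\beta}\,z^\alpha\partial^\beta,
\qquad
F(z,w)=\sum_{\alpha,\beta\in\mathbb N^n}a_{\alpha\beta}\,z^\alpha w^\beta .
$$
The sums are finite and $a_{\alpha\beta}\in\mathbb C$.

**Theorem.** *The following are equivalent.*

- **(a)** *$F(z,-w)$ is stable as a polynomial in $2n$ variables.*
- **(b)** *$Tf\in\mathcal S$ for every stable $f\in\mathbb C[z_1,\dots,z_n]$.*
- **(c)** *$Tf\in\mathcal S$ for every real stable $f\in\mathbb R[z_1,\dots,z_n]$.*

This contains both forms of the main theorem of Borcea and Brändén [1]. The equivalence (a)⇔(b) is [1, Theorem 1.2]. If the $a_{\alpha\beta}$ are real, then $F$ is real and $T$ maps real polynomials to real polynomials, so (a)⇔(c) is [1, Theorem 1.3]. Nothing is lost by assuming $T\neq0$: the zero operator is not counted as a preserver in [1], and its symbol is not stable.

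The implication (b)⇒(c) is trivial. We prove (a)⇒(b) in Section 2 and (c)⇒(a) in Section 3.

### Earlier proofs

In [1], the sufficiency of (a) comes from a theorem of Lieb and Sokal [6, Proposition 2.2], obtained with the Grace–Walsh–Szegő theorem. Necessity is the long part. It uses a multivariate Hermite–Kakeya–Obreschkoff theorem, the Pólya–Schur theorem, a classification of multivariate multiplier sequences, the same-phase theorem of [4], and a contraction property of symbols.

Borcea and Brändén gave a second proof in [3, Theorem 7.3]. That deduction is brief, but it rests on their classification of all linear stability preservers [2, Theorems 1.1–1.4]. For operators of finite order, the bounded-degree part of the classification is enough, and this is the simplest earlier route that I know. It still requires:

- polarization and the Grace–Walsh–Szegő theorem;
- the multivariate Hermite–Biehler and Hermite–Kakeya–Obreschkoff theorems [2, Lemma 1.8 and Theorem 1.9];
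- a perturbation lemma and a dimension bound for linear spaces of stable polynomials [2, Lemmas 3.1 and 3.2], to handle operators that annihilate a test polynomial.

One must then exclude the exceptional cases of the classification, namely operators of low rank and, over $\mathbb R$, symbols of the opposite orientation. Wagner [7] gives a streamlined account of the classification. Leake [5] derives its bounded-degree part from a multivariate Grace theorem.

### What is new

The contribution is the direct proof of necessity in Section 3, which treats real and complex operators at once. It has three ingredients.

1. We choose the multidegree of the test polynomials outside the zero set of one explicit polynomial. Then $T$ annihilates none of them, so the degenerate case never arises.
2. The intermediate value theorem, applied to a difference of two absolute values, then replaces the interlacing theory.
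3. The sign of that difference is fixed by the fact that an exponential outgrows a polynomial.

Several underlying ideas are borrowed. Test polynomials of the form $\prod_j(1-w_jz_j)^{N_j}$, and the use of connectedness in the real case, come from [2]. Comparing the absolute values of a polynomial and its conjugate is the classical Hermite–Biehler idea. Lexicographically leading terms appear in [1, §4.2], where their signs are controlled through multiplier sequences. Here we only need them to be nonzero.

Section 2 is included to make the proof complete and to show that sufficiency needs no polarization. Its statements are known, and I claim no novelty for its devices. Lemma 1 is the Gauss–Lucas argument, and Lemma 2 is a case of the Lieb–Sokal theorem, which we prove directly.

### Tools

We use the fundamental theorem of algebra, the fact that locally uniform convergence of holomorphic functions passes to their derivatives, and the following standard result.

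**Hurwitz's theorem.** *A locally uniform limit of zero-free holomorphic functions on $H^d$ is zero-free or identically zero.*

This follows from the one-variable theorem by restricting to the complex line through two given points of the convex set $H^d$. In particular, a polynomial that is a locally uniform limit of members of $\mathcal S$ belongs to $\mathcal S$.

## 2. Sufficiency: (a) implies (b)

**Lemma 1.** *Let $P$ be a stable polynomial in $d$ variables, one of which is $x$. If $\partial_xP\not\equiv0$, then $\partial_xP$ is stable and $\operatorname{Im}(\partial_xP/P)<0$ on $H^d$.*

*Proof.* Fix the other variables in $H$. Then $P$ becomes a nonzero polynomial in $x$ whose roots $r_k$ satisfy $\operatorname{Im}r_k\le0$. For $x\in H$, the quotient
$$
\frac{\partial_xP}{P}=\sum_k\frac1{x-r_k}
$$
is zero if there are no roots, and has negative imaginary part otherwise. Hence $\partial_xP-i\varepsilon P$ is stable for every $\varepsilon>0$. Letting $\varepsilon\to0$, Hurwitz's theorem shows that $\partial_xP$ is stable. So the quotient is never zero on $H^d$, and its imaginary part is always negative. ∎

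**Lemma 2.** *For any two variables $x,y$, the operator $e^{-\partial_x\partial_y}$ maps $\mathcal S$ into $\mathcal S$.*

*Proof.* Let $P\in\mathcal S$ and $t>0$. We first show that $(1-t\,\partial_x\partial_y)P\in\mathcal S$. This is clear if $\partial_x\partial_yP\equiv0$. Otherwise, apply Lemma 1 to $P$ and then to $\partial_xP$. At each point of $H^d$,
$$
\frac{\partial_x\partial_yP}{P}=\frac{\partial_y(\partial_xP)}{\partial_xP}\cdot\frac{\partial_xP}{P}
$$
is a product of two numbers with arguments in $(-\pi,0)$. Such a product is not a positive real number, so it differs from $1/t$. Thus $(1-t\,\partial_x\partial_y)P$ is stable.

By iteration, for every $k\ge1$,
$$
\Bigl(1-\tfrac1k\,\partial_x\partial_y\Bigr)^kP=\sum_{r\ge0}\binom kr k^{-r}(-\partial_x\partial_y)^rP\in\mathcal S .
$$
Only terms with $r\le\deg P$ contribute, and $\binom kr k^{-r}\to1/r!$ as $k\to\infty$. Hurwitz's theorem gives $e^{-\partial_x\partial_y}P\in\mathcal S$. ∎

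*Proof of (a)⇒(b).* Let $f$ be stable. Then $F(z,-w)f(x)$ is stable in the $3n$ variables $(z,w,x)$. By Lemma 2, the polynomial
$$
Q(z,w,x):=\prod_{j=1}^n e^{-\partial_{w_j}\partial_{x_j}}\bigl[F(z,-w)f(x)\bigr]
=\sum_{\beta\in\mathbb N^n}\frac{(-\partial_w)^\beta[F(z,-w)]}{\beta!}\,\partial^\beta f(x)
$$
belongs to $\mathcal S$. Hence so does the polynomial $z\mapsto Q\bigl(z,(i\varepsilon,\dots,i\varepsilon),z\bigr)$ for each $\varepsilon>0$. Letting $\varepsilon\to0$, Hurwitz's theorem shows that $\mathcal S$ contains
$$
Q(z,0,z)=\sum_{\alpha,\beta}a_{\alpha\beta}\,z^\alpha\,\partial^\beta f(z)=Tf(z).\qquad∎
$$

## 3. Necessity: (c) implies (a)

Assume (c). For a vector $N=(N_1,\dots,N_n)$ of positive integers and $w\in\mathbb C^n$, put
$$
p_{N,w}(z)=\prod_{j=1}^n\Bigl(1-\frac{w_jz_j}{N_j}\Bigr)^{N_j},
\qquad
G_N(z,w)=(Tp_{N,w})(z).
$$
Each $G_N$ is a polynomial in $(z,w)$. Write $w\cdot z=\sum_jw_jz_j$, and let $N\to\infty$ mean $\min_jN_j\to\infty$. In this limit $p_{N,w}(z)\to e^{-w\cdot z}$ locally uniformly on $\mathbb C^{2n}$, together with all derivatives. Since $T$ has finite order,
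$$
G_N(z,w)\longrightarrow G(z,w):=F(z,-w)\,e^{-w\cdot z}
\quad\text{locally uniformly on }\mathbb C^{2n}. \tag{1}
$$
We have $G\not\equiv0$. By Hurwitz's theorem, it therefore suffices to find a sequence $N\to\infty$ along which $G_N$ has no zero in $H^{2n}$.

### Step 1. A family of real stable polynomials

For $w\in H^n$ and $\zeta\in\mathbb C$ with $|\zeta|=1$, consider
$$
q=\zeta\,p_{N,w}+\bar\zeta\,p_{N,\bar w}. \tag{2}
$$
The coefficients of $q$ are twice the real parts of those of $\zeta p_{N,w}$. For $u,v\in H$,
$$
|1-uv|^2-|1-\bar uv|^2=4\,\operatorname{Im}u\,\operatorname{Im}v>0 .
$$
Applying this to each factor gives $|p_{N,w}(z)|>|p_{N,\bar w}(z)|$ for $z\in H^n$. Hence $q$ is real stable, and $Tq\in\mathcal S$ by (c).

### Step 2. For suitable $N$, none of these polynomials is annihilated by $T$

Order $\mathbb Z^n$ lexicographically, so that the first differing coordinate decides. This total order is compatible with addition. The *leading term* of a nonzero polynomial is its term with the largest exponent.

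Let $\gamma$ be the largest of the vectors $\alpha-\beta$ with $a_{\alpha\beta}\ne0$, and define
$$
\lambda(m)=\sum_{\alpha-\beta=\gamma}a_{\alpha\beta}\,(m)_\beta,
\qquad\text{where}\quad
(m)_\beta=\prod_{j=1}^n m_j(m_j-1)\cdots(m_j-\beta_j+1).
$$
Each $\beta$ occurs at most once in the sum, and $(m)_\beta$ equals $m^\beta$ plus terms of lower degree. So $\lambda$ is a nonzero polynomial in $m=(m_1,\dots,m_n)$.

We have $z^\alpha\partial^\beta z^m=(m)_\beta\,z^{m+\alpha-\beta}$. If $f$ has leading term $c\,z^m$, then the monomial $z^{m+\gamma}$ in $Tf$ can arise only from that term, and only from pairs with $\alpha-\beta=\gamma$. Its coefficient is therefore $c\,\lambda(m)$. Thus
$$
f\text{ has leading exponent }m\ \text{ and }\ \lambda(m)\neq0
\quad\Longrightarrow\quad Tf\not\equiv0. \tag{3}
$$

Now let $q$ be as in (2), and write
$$
\zeta\,p_{N,w}=c\prod_{j=1}^n(z_j+b_j)^{N_j},
\qquad c\ne0,\quad b_j=-N_j/w_j\notin\mathbb R .
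$$
With $e_n=(0,\dots,0,1)$, the two largest terms of this product are $c\,z^N$ and $N_n\,c\,b_n\,z^{N-e_n}$. Since $b_n\notin\mathbb R$, the numbers $c$ and $c\,b_n$ cannot both be purely imaginary. So the leading exponent of $q$ is $N$ or $N-e_n$, whatever $w$ and $\zeta$ are.

Call $N$ *good* if
$$
\lambda(N)\,\lambda(N-e_n)\ne0 .
$$
By (3) and Step 1, **if $N$ is good, then $Tq$ is stable for every $q$ of the form (2).** The product $\lambda(N)\lambda(N-e_n)$ is a nonzero polynomial in $N$, so for no $k$ does it vanish on the whole grid $\{k,k+1,\dots\}^n$. Hence there is a sequence of good $N\to\infty$.

### Step 3. A function of constant sign

Let $N$ be good, and define a continuous real function on $H^{2n}$ by
$$
D_N(z,w)=|G_N(z,w)|-|G_N(z,\bar w)| .
$$
Suppose that $D_N(z,w)=0$ at some point of $H^{2n}$. Then there is a $\zeta$ with $|\zeta|=1$ and
$$
\zeta\,G_N(z,w)+\bar\zeta\,G_N(z,\bar w)=0 .
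$$
Indeed, take $\zeta^2=-G_N(z,\bar w)/G_N(z,w)$, or $\zeta=1$ if both values are zero. The left side is $(Tq)(z)$ for the corresponding $q$ in (2), so this contradicts Step 2.

Since $H^{2n}$ is connected, $D_N$ is either positive everywhere or negative everywhere.

### Step 4. The sign is positive for large $N$

Since $F\not\equiv0$, we can fix $(z,w)\in H^{2n}$ with $F(z,-w)\ne0$. Put $\sigma=\sum_j\operatorname{Im}w_j>0$. For $t\ge0$, let $z(t)=z+(it,\dots,it)\in H^n$. Then
$$
|G(z(t),w)|-|G(z(t),\bar w)|=|A(t)|\,e^{\sigma t}-|B(t)|\,e^{-\sigma t}, \tag{4}
$$
where
$$
A(t)=F(z(t),-w)\,e^{-w\cdot z},\qquad B(t)=F(z(t),-\bar w)\,e^{-\bar w\cdot z}.
$$
Both $A$ and $B$ are polynomials in $t$, and $A(0)\ne0$. So (4) tends to $+\infty$ as $t\to\infty$. Fix a $t$ for which it is positive.

By (1), $D_N(z(t),w)>0$ for every good $N$ with $\min_jN_j$ sufficiently large. For these $N$, Step 3 gives $D_N>0$ on all of $H^{2n}$. In particular, $G_N$ has no zero in $H^{2n}$.

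By (1) and Hurwitz's theorem, $G$ has no zero in $H^{2n}$. Therefore $F(z,-w)$ is stable. This proves (a) and completes the proof of the theorem. ∎

**Remark.** Two intermediate results of the original proof are now immediate consequences. By (c)⇒(b), a real stability preserver in the Weyl algebra also preserves complex stability [1, Theorem 4.3]. By (a), rescaling the variables $w_j$ by positive constants takes symbols of preservers to symbols of preservers, which contains the contraction property [1, Lemma 4.4].

## References

[1] J. Borcea and P. Brändén, *Multivariate Pólya–Schur classification problems in the Weyl algebra*, Proc. London Math. Soc. 101 (2010), 73–104. arXiv:math/0606360.

[2] J. Borcea and P. Brändén, *The Lee–Yang and Pólya–Schur programs. I. Linear operators preserving stability*, Invent. Math. 177 (2009), 541–569. arXiv:0809.0401.

[3] J. Borcea and P. Brändén, *The Lee–Yang and Pólya–Schur programs. II. Theory of stable polynomials and applications*, Comm. Pure Appl. Math. 62 (2009), 1595–1631. arXiv:0809.3087.

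[4] Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, *Homogeneous multivariate polynomials with the half-plane property*, Adv. in Appl. Math. 32 (2004), 88–187.

[5] J. Leake, *A representation theoretic explanation of the Borcea–Brändén characterization*, arXiv:1706.06168.

[6] E. H. Lieb and A. D. Sokal, *A general Lee–Yang theorem for one-component and multicomponent ferromagnets*, Comm. Math. Phys. 80 (1981), 153–179.

[7] D. G. Wagner, *Multivariate stable polynomials: theory and applications*, Bull. Amer. Math. Soc. 48 (2011), 53–84. arXiv:0911.3569.

Theorem numbers for [1]–[3] refer to the arXiv versions.
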